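# Separating Synchronization Primitives through Strong Linearizability

Claude

*Autonomous unpublished manuscript*

## Abstract

Test&set, swap, and fetch&add all have consensus number 2, and each has a wait-free linearizable implementation from either of the others. Linearizability, however, does not preserve the guarantees of randomized clients. That requires *strong* linearizability. Attiya, Castañeda, and Enea asked whether swap and fetch&add have lock-free strongly linearizable implementations from test&set.

We show that they do for at most three processes, and that neither does for four or more. The impossibility persists when stacks and queues are available. Swap can be implemented from fetch&add but not conversely, so the three primitives form a strict chain. We also show that word width matters: $n$-bit fetch&add for $n$ processes needs words of at least $n-1-\log_2 n$ bits, and for $b\ge2$, $(b+1)$-bit swap cannot in general be built from $b$-bit words.

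## 1 Introduction

Concurrent objects are usually built in layers, with each layer treating the objects beneath it as atomic. Linearizability [14] justifies this practice, and the consensus hierarchy [13] describes which layers can be built from which. At the second level of the hierarchy, the familiar objects are interchangeable. Test&set and registers suffice for wait-free linearizable implementations of fetch&add and swap [3, 4], stacks [2], and queues [19].

This account has two shortcomings. First, replacing an atomic object by a linearizable one can change the outcome distribution of a randomized program [11]. Second, the linearization order may depend on future events, so a correctness proof may need prophecy variables [1, 15]. *Strong linearizability* [11] addresses both by requiring that the order, once chosen, is only ever extended.

Recently, Attiya, Castañeda, and Enea studied the second level of the hierarchy under this requirement [5]. They implemented fetch&increment from test&set, and showed that stacks and queues cannot be implemented from test&set, swap, and fetch&add. They left open whether swap and fetch&add have wait-free, or even lock-free, implementations from test&set, and whether wide fetch&add objects can be built from narrow ones. Their subsequent work [6] rules out *wait-free* fetch&add from test&set, but leaves the lock-free case unresolved.

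The known lock-free lower bounds for stacks and queues use the fact that a bystander can find out which of several operations came first. Swap and fetch&add do not reveal this: one overwrites the evidence, and the operations of the other commute. In this paper, we instead use the bystander to *commit* the implementation to an order. We then show that some other process lacks the information to return the response that this order assigns to it.

The table records which lock-free strongly linearizable implementations exist for $n\ge4$ processes. Registers are always available, and bold entries are new.

| Implemented object | from test&set | from swap | from fetch&add | from stack | from queue |
|---|---|---|---|---|---|
| test&set | – | yes | yes | yes | yes |
| swap | **no** | – | **yes** | **no** | **no** |
| fetch&add | **no** | **no** | – | **no** | **no** |
| stack | no [5] | no [5] | no [5] | – | open |
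| queue | no [5] | no [5] | no [5] | no [6] | – |

***Contributions.*** Our results are as follows:

- We identify the step that decides which operation is linearized first. For a broad class of base objects, this step can only favor the process that takes it (§2).
- We prove the new negative entries for swap (§3) and fetch&add (§4). They hold even when the listed base objects are combined.
- We implement swap from fetch&add, and both objects from test&set for three processes, so the threshold of four is exact (§5).
- As a case study, we prove lower bounds on word width. The bound for fetch&add is tight up to an additive logarithmic term (§6).

## 2 Races and Their Deciding Steps

This section develops the argument shared by all of our lower bounds. After fixing the model, we locate the step at which a race is decided and determine whom it can favor.

### 2.1 Background: Objects and Strong Linearizability

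There are $n$ asynchronous deterministic processes, named $1,\dots,n$. A *step* applies one atomic operation to a base object. Object types are deterministic, their behavior does not depend on the identity of the caller, and an implementation chooses their initial states.

We record an invocation together with the first step of its operation, and a response together with the last, inserting a dummy read if there is no step. This restriction on schedules only strengthens our lower bounds. Our algorithms do not depend on it.

A *linearization* of a finite execution is a legal sequential history containing all of its complete operations and some pending ones. It must agree with the responses given, and it must list $o$ before $o'$ whenever $o$ returns before $o'$ is invoked. An implementation is *strongly linearizable* if every finite execution $F$ can be assigned a linearization $L(F)$ so that $L(F)$ is a prefix of $L(F')$ whenever $F$ is a prefix of $F'$. In particular, it has the following property.

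> **Commitment.** If $L(F)$ lists an operation with response $u$, then that operation returns $u$ in every extension of $F$ in which it completes.

An implementation is *lock-free* if every infinite execution completes infinitely many operations. A process that runs alone therefore finishes its operation. We call an implementation *strong* if it is lock-free and strongly linearizable.

We write $Fp$ for the extension of $F$ by one step of $p$. We write $F\sim_x F'$ if every base object, and also process $x$, has the same state after $F$ as after $F'$. Otherwise, $x$ *distinguishes* the two executions.

***Base Objects.*** The operation $\mathsf{swap}(v)$ stores $v$, and $\mathsf{fetch\&add}(v)$ adds $v$. Both return the previous value. The objects that we implement start at $0$, and they are unbounded unless we give a width. We also consider the following base objects.

- The *basic* objects are registers of any size, test&set and fetch&increment objects (with reads), stacks, queues, and arbitrary objects that are each accessed by fewer than $n$ processes. Stacks and queues support only insertion and removal. Removal reports when the object is empty.
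- An operation is *overwriting* if the state it produces is independent of the previous state. A *write* is an overwriting operation that returns only an acknowledgment. An object is *historyless* if each of its operations is overwriting or never changes the state. Swap objects are an example.
- A *$b$-bit word* holds an integer modulo $2^b$. It supports read, write, swap, and fetch&add, and hence also test&set.
- A *$k$-window register* supports appending a value and reading the last $k$ values appended.

Call a base object *weak* if it is accessed by fewer than $n$ processes, or is a stack or a queue, or has consensus number at most $n-2$ even when extended with an operation that reads its whole state.

Herlihy [13] showed that an object has consensus number at most 2 if, of any two of its state transformations, either they commute or one overwrites the other. A $k$-window register has consensus number $k$ [16]. Hence all of the objects above are weak when $n\ge4$ and $k\le n-2$.

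### 2.2 Critical Executions

Fix $n\ge4$ and a strong implementation of swap or fetch&add from weak objects. We study a *race* in which each process $p$ performs a single operation: $\mathsf{swap}(p)$ or $\mathsf{fetch\&add}(2^{p-1})$, respectively. We identify each operation with its process.

In a complete execution of the race, exactly one process returns $0$, namely the one linearized first. We call it the *winner*. An execution is *closed* if all of its complete extensions have the same winner, who is then said to win it. Otherwise it is *open*.

**Lemma 2.1.** *If $F$ and $F'$ are closed and $F\sim_xF'$, then $x$ wins both or neither. Thus, if their winners differ, both winners distinguish them.*

*Proof.* Running alone, $x$ returns the same value from both. ∎

The next lemma is the usual valency argument [10, 13], with strong linearizability entering as it does in [6].

**Lemma 2.2.** *There are an open execution $E$ and a base object $O$ such that no process has finished in $E$, every process is poised to access $O$, and every $Ep$ is closed.*

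*Proof.* The empty execution is open, since any process wins by running alone. By lock-freedom and König's lemma, the race has finitely many executions. Let $E$ be a longest open one. If some process had finished, then $L(E)$ would be nonempty, and its first operation would win every complete extension by commitment. So every process can take a step, and every $Ep$ is closed.

Write $v(p)$ for the winner of $Ep$. Since $E$ is open, $v$ is not constant. If $p$ and $q$ are poised at different objects, then $Epq$ and $Eqp$ end in the same configuration, so $v(p)=v(q)$. Hence processes with different values of $v$ are poised at the same object. Two processes with equal values can both be compared to one with a different value, so all are poised at one object. ∎

We keep $E$, $O$, and $v$ fixed. A *schedule* is a sequence $\sigma$ of distinct processes, which we also treat as a set. We write $s(\sigma)$ for the state of $O$ after $E\sigma$. Since these steps access only $O$,

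$$s(\sigma)=s(\tau)\ \text{ and }\ x\notin\sigma\cup\tau\quad\Longrightarrow\quad E\sigma\sim_xE\tau. \tag{1}$$

### 2.3 A Process Can Only Decide for Itself

So far, a step of $p$ might award the race to some other process. Weak objects do not allow this. For readable objects, we use the standard reduction from consensus to a competition between two teams [18]. For stacks, we adapt an argument from [6].

**Theorem 2.3 (Ownership).** *For every process $p$, we have $v(p)=p$. If $O$ is a stack or a queue, then every process is poised to remove an item.*

*Proof.* We first establish the following claim:

$$\text{for each }x,\text{ either }v(p)=x\text{ for all }p\ne x,\text{ or }v(p)=x\text{ for no }p\ne x. \tag{2}$$

All $n$ processes access $O$, so there are three cases.

*Case 1: with reads, $O$ has consensus number at most $n-2$.* Suppose (2) fails for $x$. Divide the other $n-1$ processes into two nonempty teams according to whether $v(p)=x$. By (1) and Lemma 2.1, for every nonempty schedule $\sigma$ avoiding $x$, the state $s(\sigma)$ determines the team of its first process.

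We show by induction that $m$ processes can solve consensus for each $m\le n-1$. The case $m=1$ is trivial. For $m\ge2$, let the processes play distinct members of the teams, with both teams represented. Each team agrees on a value by induction. Every process writes that value to its team's register, applies its poised operation to a common copy of $O$ initialized as in $E$, and reads the copy. It then returns the contents of the register of the team that went first. For $m=n-1$, this contradicts the consensus number of $O$.

*Case 2: $O$ is a stack.* Suppose $q$ is poised to push. Choose $p$ with $v(p)\ne v(q)$, and choose $x\in\{v(p),v(q)\}$ with $x\ne p$. Run $x$ alone from $Eq$ until it has finished or has just popped the item pushed by $q$. Call this run $\gamma$. It does not reach below that item, so it also runs from $Epq$ with the same responses.

Process $x$ cannot have finished, because it wins exactly one of $Eq$ and $Epq$. Hence, after $Eq\gamma$, the stack is as it was in $E$. It follows that $Eq\gamma p$ and $Epq\gamma$ end in the same configuration, although their winners differ. This is a contradiction, so all processes are poised to pop. All states $s(p)$ are then equal, and (2) follows from (1) and Lemma 2.1.

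*Case 3: $O$ is a queue.* Suppose $p$ is poised to enqueue and $q$ to dequeue. If the queue is nonempty, $Epq$ and $Eqp$ end in the same configuration. If it is empty, only $q$ can distinguish $Eqp$ from $Ep$. Either way, $v(p)=v(q)$. Since $v$ is not constant, the two kinds of step cannot both occur. If all steps are dequeues, (2) follows as for stacks.

Suppose all steps are enqueues, and let $v(p)\ne v(q)$. Again choose $x\in\{v(p),v(q)\}$ with $x\ne p$. Let $\gamma$ run $x$ alone from $Eq$ until it has finished or is poised to dequeue the item of $q$. Every item that $\gamma$ removes from $O$ was present in $E$, so $\gamma$ also runs from $Epq$ with the same responses. As before, $x$ cannot have finished.

The last step of $Epq\gamma x$ therefore removes the item of $p$, and only $p$ and $x$ can distinguish this execution from $Eq\gamma$. By Lemma 2.1, $\{v(p),v(q)\}=\{p,x\}$. Exchanging the roles of $p$ and $q$ shows that $q$ also belongs to this set. Thus $x=q$, and $\{v(p),v(q)\}=\{p,q\}$ whenever $v(p)\ne v(q)$. This implies (2).

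*Deriving ownership.* Suppose $v(p)=x\ne p$. By (2), $v(q)=x$ for all $q\ne x$. As $v$ is not constant, $v(x)=y$ for some $y\ne x$. By (2) again, $v(q)=y$ for all $q\ne y$. Any $q\notin\{x,y\}$ gives a contradiction. Hence $v(p)=p$ for all $p$.

It remains to exclude a queue at which all steps are enqueues. Take distinct $p,q,r$, and let $\gamma$ be the run of $x=q$ from Case 3. The last step of $Erpq\gamma q$ removes the item of $r$, so $Erpq\gamma q\sim_pEpq\gamma$. But $p$ wins only the second of these executions, contradicting Lemma 2.1. ∎

**Corollary 2.4.** *Every poised step changes the state of $O$, and none is a write. If $O$ is basic, then all states $s(p)$ are equal.*

*Proof.* Let $p\ne q$. If the step of $p$ leaves $O$ unchanged, or the step of $q$ is a write, then $Epq\sim_qEq$. Yet $q$ wins only $Eq$. This proves the first statement, and shows that $O$ is not a register.

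A state of a test&set or fetch&increment object has at most one successor other than itself. On a stack or a queue, all poised steps are removals. ∎

## 3 Swap and Anonymous Steps

Corollary 2.4 says that the deciding step on a basic object leaves no record of who took it. To turn this into a contradiction for swap, we let a bystander finish, which commits the implementation to a chain of predecessors. A later operation then exposes a process that has no place in the order.

**Lemma 3.1.** *In the swap race, no three processes $p$ have the same state $s(p)$.*

*Proof.* Suppose $T$ is a set of three such processes, and choose $r\notin T$. By (1), $r$ has the same solo run $\rho$ to completion from each $Ew$ with $w\in T$. Put $E_w=Ew\rho$.

For any process $z$, let $\pi(z)$ be the value that $z$ returns when it runs alone from $E_w$, where $w\in T\setminus\{z\}$. This does not depend on the choice of $w$, since $z$ cannot distinguish these executions. For $z=r$, it is the value already returned.

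*The committed chains.* Let $C_w$ be the prefix of $L(E_w)$ that ends with $r$. By ownership and commitment, $C_w$ begins with $w$. Every other member $z$ of $C_w$ is committed to the response $\pi(z)$, so its immediate predecessor is process $\pi(z)$. Read backward, $C_w$ is therefore the initial segment of

$$r,\ \pi(r),\ \pi^2(r),\ \dots$$

that ends at the first occurrence of $w$. In particular, all three members of $T$ occur in this sequence. Name them $c,b,a$ in order of first occurrence. Then

$$a,b,c\in C_a\qquad\text{and}\qquad b\notin C_c. \tag{3}$$

*A later operation.* Only $a$ and $c$ can distinguish $E_a$ from $E_c$. In both, run all other processes to completion, one at a time and in the same order. Then let $r$ perform a second operation $\omega=\mathsf{swap}(0)$, running alone. Call the resulting executions $F_a$ and $F_c$. All operations other than $a$ and $c$ are complete and have the same responses in both.

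For $w\in\{a,c\}$, let $D_w$ be the sequence strictly between $C_w$ and $\omega$ in $L(F_w)$. By (3), $D_a$ contains none of $a,b,c$. So $\omega$ and every member of $D_a$ have the same responses in both executions.

In either linearization, the operations before $\omega$ have distinct nonzero arguments. The response of $\omega$, or of any operation before it, thus identifies its immediate predecessor if it has one. Walking backward from $\omega$ to the first operation of $r$ gives $D_c=D_a$.

Consequently, $b$ belongs to neither $C_c$ nor $D_c$, so it does not precede $\omega$ in $L(F_c)$. But $b$ returned before $\omega$ was invoked, a contradiction. ∎

Lemma 3.1 and Corollary 2.4 show that $O$ cannot be basic. This gives our first separation.

**Theorem 3.2 (Swap).** *For $n\ge4$, swap has no strong implementation from basic objects.*

## 4 Fetch&Add and Forgotten Steps

In the fetch&add race, the binary expansion of a response lists all earlier operations. We therefore read responses as sets of processes. Every response except the winner's own contains the winner, and this limits how much $O$ can forget.

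**Lemma 4.1.** *Let $r$ be a process, and let $\sigma$ be a schedule avoiding $r$. Let $\mathcal T$ be a nonempty set of nonempty schedules avoiding $r$. Suppose that every $\tau\in\mathcal T$ satisfies $s(\tau)=s(\sigma)$ and starts with a process outside $\sigma$. Then some process outside $\sigma$ occurs in every $\tau\in\mathcal T$.*

*Proof.* By (1), $r$ has the same solo run $\rho$ to completion from $E\sigma$ and from each $E\tau$. Let $X$ be the set it returns. By ownership, the first process of each $\tau$ belongs to $X$. Hence $X\not\subseteq\sigma$.

The operations before $r$ in $L(E\sigma\rho)$ are exactly those in $X$. Let $z$ be the earliest one outside $\sigma$. Then $z\ne r$, and $z$ is committed to a response $Z\subseteq\sigma$.

Suppose $z\notin\tau$ for some $\tau\in\mathcal T$. Then $E\sigma\rho\sim_zE\tau\rho$, so $z$ also returns $Z$ when it runs alone from $E\tau\rho$. There, the winner is the first process of $\tau$. This process is not $z$, so it must belong to $Z\subseteq\sigma$, contrary to the hypothesis. ∎

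**Theorem 4.2 (Fetch&Add).** *For $n\ge4$, fetch&add has no strong implementation from any combination of basic objects, historyless objects, and $k$-window registers with $k\le n-3$. This holds already for $n$-bit fetch&add.*

*Proof.* In each case we choose $\sigma$ and $\mathcal T$ that violate Lemma 4.1. Let $a,b,c,r$ be distinct processes.

- If $O$ is basic, take $\sigma=c$ and $\mathcal T=\{a,b\}$. The states agree by Corollary 2.4.
- If some process, say $c$, is poised to apply an overwriting operation, take $\sigma=c$ and $\mathcal T=\{ac,bc\}$. By Corollary 2.4, this covers every historyless $O$.
- If $O$ is a $k$-window register, every poised step is an append, again by Corollary 2.4. Let $\sigma$ consist of $k$ processes other than $a,b,r$, and take $\mathcal T=\{a\sigma,b\sigma\}$.

In each case, the two members of $\mathcal T$ have no process in common outside $\sigma$. ∎

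The last case shows that a high consensus number is not enough. For every $k$, there is an object of consensus number $k$ that cannot strongly implement fetch&add for $k+3$ processes.

***Discussion: The Need for Prophecy.*** A forward simulation from an implementation to its atomic specification implies strong linearizability [7]. Consequently, *no* lock-free implementation of swap or fetch&add from test&set and registers for four or more processes can be verified by such a simulation. History variables do not help, since they leave the executions unchanged. The future-dependent linearization order of the classical algorithms [3, 4], observed in [5], is thus unavoidable.

## 5 Matching Implementations

We now give two algorithms that delimit the lower bounds. The first places swap below fetch&add. The second shows that the fourth process in our proofs is necessary.

### 5.1 Swap from Fetch&Add

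Following the max register of [5], we use an unbounded fetch&add object $M$ as a set of bits, each owned by one process. Fix a computable bijection $\langle t,p,v\rangle$ from triples of a timestamp, a process, and a value to bit positions. Order triples lexicographically. Let $\mathit{val}(m)$ be the value in the largest triple whose bit is set in $m$, or $0$ if $m=0$.

```
swap(v), by process p:
1  loop
2     m  := fetch&add(M, 0)
3     t  := 1 + the largest timestamp in m    (t := 1 if m = 0)
4     m' := fetch&add(M, 2^<t,p,v>)
5     if (t,p,v) exceeds every triple in m' then return val(m')
```

**Theorem 5.1.** *For every $n$, swap has a strong implementation from one fetch&add object.*

*Proof.* A process sees its own earlier triples on line 2, so its timestamps increase. No bit is added twice, and no carries occur.

Call an execution of line 4 *successful* if the following test passes. A successful step changes $\mathit{val}(M)$ to $v$, and its operation returns the previous $\mathit{val}(M)$. All other steps leave the largest triple unchanged. Listing operations in the order of their successful steps therefore gives a linearization, and extending the execution only extends this list.

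An attempt fails only if the largest triple changed between lines 2 and 4, which requires a successful step of another operation. Each successful step overlaps at most one attempt per process. Hence an infinite execution completes infinitely many operations. ∎

### 5.2 Fetch&Add for Three Processes

We start from the fetch&increment algorithm of [5], in which operations compete for consecutive positions using test&set. For fetch&add, a loser must also learn the amount added by the winner.

With three processes, a loser is in doubt only when both of the others have announced an amount. It can then reserve the *next* position for whichever of them lost. It still does not know their order, but it knows their sum.

Each position $j\ge1$ has three test&set objects, `Slot[j]`, `First[j]`, and `Gate[j]`. It also has registers `A[j][p]`, `Sum[j]`, and `Skip[j]`, initially empty, and flags `Lost[j][p]`, initially false. Each process keeps local variables `j` and `s` across operations, initially 1 and 0. The call `win(T)` applies test&set to `T` and reports whether the caller was first.

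```
fetch&add(a), by process p:
 1  loop
 2     A[j][p] := a
 3     if win(Slot[j]) then
 4        result := s;  Sum[j] := s + a
 5        if win(Gate[j]) then (j, s) := (j+1, s + a)
 6        else (j, s) := (j+2, Skip[j])
 7        return result
 8     Lost[j][p] := true
 9     if not win(First[j]) then
10        w := the process whose flag Lost[j][w] is false
11        (j, s) := (j+1, s + A[j][w])
12     else
13        x, y := the entries of A[j] of the other two processes
14        if one is empty then (j, s) := (j+1, s + the other one)
15        else
16           Skip[j] := s + x + y
17           if win(Gate[j]) then (j, s) := (j+2, s + x + y)
18           else (j, s) := (j+1, Sum[j])
```

***Learning the Winner's Amount.*** A process visits each position at most once, and the reads in the algorithm return the intended values:

- On line 10, both losers have set their flags. The winner of `Slot[j]` never sets its own, so `w` is that winner.
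- On line 14, the winner has already written its entry, so the nonempty entry is the winner's.
- Only the winners of `Slot[j]` and `First[j]` access `Gate[j]`. Whichever loses the gate finds the other's `Skip[j]` or `Sum[j]` already written.

**Lemma 5.2 (Reservation).** *Suppose process $c$ wins `Gate[j]` on line 17. Let $w$ be the winner of `Slot[j]`, let $u$ be the third process, and let $o$ be the operation of $u$ that wrote `A[j][u]`. Then no operation other than $o$ ever visits position $j+1$, and $o$ has won `Slot[j+1]` or will win it if it keeps running.*

*Proof.* Process $c$ skips position $j+1$. Process $w$ has not yet accessed the gate, so it can leave position $j$ only through line 6, which also skips $j+1$. Operation $o$ can win neither `Slot[j]` nor `First[j]`. It therefore proceeds through line 11 to position $j+1$, where it has no competitor. ∎

**Theorem 5.3.** *For $n\le3$, both fetch&add and swap have strong implementations from test&set objects and registers.*

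*Proof.* It suffices to treat $n=3$. Position $j$ is *assigned* to operation $o$ at the first step where either $o$ wins `Slot[j]`, or `Gate[j-1]` is won on line 17 with $o$ as in Lemma 5.2.

By that lemma, $o$ is the only operation that wins or can go on to win `Slot[j]`. An operation returns after winning one slot. Hence each position is assigned to at most one operation, and each operation receives at most one position. Every complete operation receives one, and each assignment occurs between the invocation and response of its operation.

We claim that whenever a process holds local values $(j,s)$, all positions below $j$ are assigned and their amounts sum to $s$. This follows by induction on steps. Each update to $j+1$ adds the amount of the winner of `Slot[j]`, by the observations above. Each update to $j+2$ occurs only once `Gate[j]` has been won on line 17. It adds the amounts of $w$ and $o$ from Lemma 5.2, which hold positions $j$ and $j+1$.

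Positions are assigned in increasing order. Indeed, a process that causes position $j$ to be assigned is either at position $j$, or at position $j-1$ after `Slot[j-1]` has been won. Let $L$ list the assigned operations by position, with the partial sums as responses. By the claim, these agree with line 7. Thus $L$ is a linearization, and it grows only by appending.

Every iteration of the loop takes boundedly many steps and increases $j$. An infinite execution therefore assigns infinitely many positions to distinct operations. At most three of these never complete, so the algorithm is lock-free.

For swap, use this implementation as the object $M$ of Theorem 5.1. Strong linearizability is preserved when a base object is replaced by a strongly linearizable implementation [7, 11]. An infinite execution completes infinitely many operations on $M$, and hence infinitely many swaps. ∎

## 6 Case Study: Wide Words from Narrow Words

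The algorithm of §5.1, like the snapshot algorithm of [5], packs information about all processes into one integer. Hardware provides only short words. This causes no difficulty for ordinary linearizability, since test&set already implements fetch&add of any width. We show that strong implementations permit almost no widening.

**Theorem 6.1 (Width of Fetch&Add).** *Let $n\ge4$. If $n$-bit fetch&add has a strong implementation for $n$ processes from basic objects, historyless objects, and words of at most $b$ bits, then*

$$b\ \ge\ n-1-\log_2n.$$

*Proof.* By Corollary 2.4 and the first two cases in the proof of Theorem 4.2, $O$ is a word and every poised step is an addition. Thus $s(\sigma)$ depends only on the set of processes in $\sigma$.

Fix a process $r$ and a state of $O$. Let $\mathcal F$ be the family of sets of processes that avoid $r$ and lead to this state. We show that $|\mathcal F|\le n$.

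At most one member of $\mathcal F$ contains all the others. Consider any remaining member $S$. Order each $S'\in\mathcal F$ with $S'\not\subseteq S$ so that it starts outside $S$, and apply Lemma 4.1 to these schedules. We obtain a process $z(S)\notin S$ that belongs to every such $S'$. In particular, $z(S)\ne r$.

The map $z$ is injective. Given distinct $S$ and $S'$ in its domain, we may assume that $S'\not\subseteq S$. Then $z(S)\in S'$, whereas $z(S')\notin S'$. Hence $|\mathcal F|\le(n-1)+1$.

There are $2^{n-1}$ sets avoiding $r$ and at most $2^b$ states, so $2^{n-1}\le n\,2^b$. ∎

A single $n$-bit word suffices, so the bound is within $1+\log_2n$ bits of optimal. For example, no number of 64-bit words yields a strong 72-bit fetch&add for 72 processes, let alone a double-word one.

For swap, even one additional bit is out of reach.

**Theorem 6.2 (Width of Swap).** *Let $b\ge2$ and $n=2^{b+1}-1$. Then $(b+1)$-bit swap has no strong implementation for $n$ processes from basic objects and words of at most $b$ bits.*

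*Proof.* The race uses only the values $0,\dots,n$, which fit in $b+1$ bits. As in Theorem 3.2, $O$ is not basic, so it is a word. By Corollary 2.4, the states $s(p)$ range over at most $2^b-1$ values. By Lemma 3.1, each occurs at most twice. Hence $n\le2^{b+1}-2$, a contradiction. ∎

When implementations must serve any number of processes, swap objects of widths $2,3,4,\dots$ therefore form an infinite strict hierarchy. Under ordinary linearizability, all of them are equivalent to test&set.

## 7 Related Work

### 7.1 Strong Linearizability at Consensus Number 2

Our closest predecessors are the two papers of Attiya, Castañeda, and Enea [5, 6]. The first extracts agreement protocols from strong stacks and queues. The second uses a *contest* object, in which a referee learns the identity of the first competitor. Both lock-free impossibility results allow swap and fetch&add as base objects, so neither can apply to implementations *of* swap or fetch&add.

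We use their observation that a completed operation closes a race, and their reordering of stack operations. Our proofs differ in that the critical execution does not itself yield a contradiction. We obtain one by examining the responses committed after it.

The wait-free lower bound in [6] builds on the technique of Denysyuk and Woelfel [8] and starves an operation in an infinite execution. It also applies to fetch&increment, which has a lock-free strongly linearizable implementation from test&set. Our bounds use at most $n+1$ operations and separate fetch&add from fetch&increment.

Ellen and Sela [9] give a strong bag from test&set and registers, together with impossibility results for bounded bags.

### 7.2 Other Progress and Correctness Conditions

Helmi, Higham, and Woelfel [12] show that every object has an obstruction-free strongly linearizable implementation from registers. The progress assumption in our lower bounds therefore cannot be weakened to obstruction-freedom. Ovens and Woelfel [17] give strong implementations from registers for objects whose operations commute or overwrite, with responses taken into account. Swap and fetch&add lie outside that class because their responses depend on the order.

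Afek, Weisberger, and Weisman [4] proved that two-process consensus objects implement swap and fetch&add for any number of processes. Theorems 3.2 and 4.2 show that this completeness theorem fails under strong linearizability, even when consensus objects for $n-1$ of the $n$ processes are supplied.

## 8 Conclusion

Swap and fetch&add have lock-free strongly linearizable implementations from test&set exactly when there are at most three processes. With four or more, test&set, swap, and fetch&add form a strict chain, and the latter two are incomparable with both stacks and queues. Their power also depends on their width.

Some questions remain. Of the twenty comparisons in §1, we have not determined whether queues can strongly implement a stack. Our algorithms are lock-free and use unbounded space, and we do not know whether wait-free or bounded-space versions exist. Finally, an additive logarithmic gap remains in the width bound for fetch&add.
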